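\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\def\RR{{\bf R}}
\def\CC{{\bf C}}
\def\ZZ{{\bf Z}}
\def\eps{\varepsilon}
\def\cC{{\cal C}}
\def\cX{{\cal X}}
\def\pn{\medskip\par\noindent}
\def\tiret{--- }
\begin{document}
\title{A lower bound for the polynomial degree\\ of torus knots and alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that a polynomial knot of degree $d$ has arc index at most
$d^{5/3+o(1)}$. Hence every polynomial parametrization of the torus knot
$K_{2,N}$, or of any alternating knot with $N$ crossings, has degree at least
$N^{3/5-o(1)}$. Nothing is assumed about the first coordinate. B\'ezout's theorem
only gives the exponent $1/2$. The main step is to cut a real rational plane curve
of degree $d$ into $d^{3/2+o(1)}$ arcs, any two of which cross at most
$(\log d)^{O(1)}$ times. The proof combines the polynomial method with the
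Budan--Fourier theorem and some potential theory.
\end{abstract}
{\bf keywords:} Polynomial knots, torus knots, arc index, rational curves,
polynomial partitioning

\section{Introduction}
Let $K$ be a knot. It is the closure in ${\bf S}^3$ of a polynomial embedding
$t\mapsto(x(t),y(t),z(t))$ (see \cite{Sh,Va}). We ask how small the degree
$d=\max(\deg x,\deg y,\deg z)$ can be.

For the torus knot $K_{2,N}$, Koseleff and Pecker \cite{KP} reach a degree close
to $3N/2$. They use plane curves $\cC(t)=(x(t),y(t))$ with $\deg x=3$ and with
crossings
\begin{equation}\label{st}
\cC(s_i)=\cC(t_i),\qquad s_1<\cdots<s_N<t_1<\cdots<t_N ,
\end{equation}
and they conclude by asking for lower bounds. For $\deg x=3$ this was settled by
Brugall\'e, Koseleff and Pecker, who found the lexicographic degree of $K_{2,N}$
in \cite{BKP1}. In \cite{BKP2} they proved that $\deg y+\deg z\ge3N$ for every
knot of crossing number $N$, again when $\deg x=3$.

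Much less is known when $\deg x$ is arbitrary. B\'ezout's theorem bounds the
crossing number by $(d-2)(d-3)/2$ (see \cite{DO}, and \cite{BKP1} for alternating
knots). The bounds coming from the bridge and superbridge numbers do not grow with
$N$ for $K_{2,N}$. As far as we know, it was not excluded that $K_{2,N}$ has degree
$O(\sqrt N)$.

We exclude this here, for all alternating knots at once. Let $\alpha(K)$ be the
arc index of $K$, that is, the least size of a grid diagram of $K$.

\begin{theorem}\label{knot}
There is a constant $C$ such that every knot $K$ with a polynomial parametrization
of degree $d\ge3$ satisfies $\alpha(K)\le d^{5/3}(\log d)^C$.
\end{theorem}

An alternating knot with $N$ crossings has arc index $N+2$ (see \cite{MB,BP}), and
the torus knot $K_{p,q}$ has arc index $p+q$ (see \cite{EH,DP}). So we get:

\begin{corollary}\label{lower}
Let $K$ be an alternating knot of crossing number $N$, or a torus knot $K_{p,N}$
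with $p\ge2$. Every polynomial parametrization of $K$ has degree at least
$N^{3/5}(\log N)^{-C}$.
\end{corollary}

In section {\bf\ref{deriv}} we collect some facts on the derivatives of a real
polynomial, and we state our main tool, theorem {\bf\ref{key}}.
In section {\bf\ref{plane}} we apply it to plane curves. In particular, a curve
satisfying (\ref{st}) has degree at least $N^{2/3-o(1)}$.
In section {\bf\ref{knots}} we deduce theorem {\bf\ref{knot}}.
The proof of theorem {\bf\ref{key}} occupies sections {\bf\ref{cells}} and
{\bf\ref{lenses}}.

Some of the ideas come from incidence geometry. Lifting a plane curve to space by
its slope, in order to apply the polynomial method, is done in \cite{ESZ,SZ}.
Assigning levels to arcs by means of a partitioning polynomial is due to Aronov and
Sharir \cite{AS}. Those papers treat many curves of bounded degree, and they rely
on the fact that two of the curves meet a bounded number of times. For the arcs of
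one curve of high degree, a statement of this kind is exactly what has to be
proved. Our discs and annuli are modelled on the cells of \cite{BN}.

\pn
Throughout, $d$ is large, $\ell=\log d$, and $\eps>0$ is a small absolute constant.
The letter $C$ denotes absolute constants, which may change from line to line.
We write $X\approx_kY$ when $|\log(X/Y)|\le\ell^k$. An interval may be unbounded or
reduced to a point.

\section{Some properties of the derivatives of a polynomial}\label{deriv}
Let $Q$ be a real polynomial of degree at most $d$, and let $p_j=Q^{(j)}(0)$.

\begin{definition}
Let $r\ge0$. The index $j$ is $r$-free at $v$ if
$|Q^{(c)}(v)|\,r^{c-j}\le|Q^{(j)}(v)|$ for all $c>j$. When $v=0$ we simply say that
$j$ is $r$-free.
\end{definition}

Freeness is preserved when $r$ decreases. For $r>0$, Taylor's formula gives
\begin{equation}\label{taylor}
|Q^{(c)}(v)-p_c|\,r^c\le(e^{|v|/r}-1)\max_{i\ge c}|p_i|\,r^i .
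\end{equation}

\begin{lemma}\label{shift}
\begin{enumerate}
\item If $j$ is $r$-free and $|v|\le r/10$, then $j$ is $r/2$-free at $v$, and
$|Q^{(j)}(v)-p_j|\le|p_j|/8$.
\item Suppose that $c_0$ is $10|h|$-free, that $r\ge100|h|$, and that
$|p_c|r^c\le M$ for $j\le c\le c_0$. Then $|Q^{(c)}(v)-p_c|\,r^c\le M/8$ for these
$c$ and for $|v|\le|h|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion follows from (\ref{taylor}), and it gives the second for
$c=c_0$. For $c<c_0$, expand $Q^{(c)}$ by Taylor's formula, with the remainder
expressed by $Q^{(c_0)}$.
\qed
\end{proof}

\begin{lemma}\label{mono}
Let $f\ne0$ be a real polynomial of degree at most $d$, with a complex root of
modulus at most $\rho$. The set of $\eta>\rho$ such that $f(\eta)f'(\eta)\le0$ has
measure at most $C\ell^2$ with respect to $d\eta/\eta$.
\end{lemma}
\begin{proof}
Let $n(\eta)\ge1$ be the number of roots $\zeta$ with $|\zeta|\le\eta$. Away from
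the roots we have
$$
\frac{\eta f'(\eta)}{f(\eta)}=\sum_\zeta{\rm Re}\,\frac\eta{\eta-\zeta}
\ \ge\ \frac{n(\eta)}2-\sum_{|\zeta|>\eta}\frac\eta{|\zeta|-\eta}.
$$
Discard the $\eta$ for which some $|\zeta|$ lies in $[\eta,(1+1/d)\eta]$, a set of
measure at most $1$. Discard also those with $n(d^2\eta)>2n(\eta)$, a set of measure
at most $C\ell^2$. The roots with $|\zeta|>d^2\eta$ contribute less than $1/4$ to
the last sum. So a remaining $\eta$ with $f(\eta)f'(\eta)\le0$ satisfies
$$
\sum_{|\zeta|>(1+1/d)\eta}\frac1{n(|\zeta|)}\cdot\frac\eta{|\zeta|-\eta}\ \ge\ \frac18 .
$$
The integral of the left side with respect to $d\eta/\eta$ is at most
$\log(d+1)\sum_\zeta1/n(|\zeta|)\le C\ell^2$.
\qed
\end{proof}

Put $\delta=e^{-\ell^3}$. The next lemma says that free indices cannot be rare at
both ends of a segment.

\begin{lemma}\label{two}
Let $h>0$ and $n=b-a>0$, and suppose that $Q^{(b)}$ has no zero on $[0,h]$. Let
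$V(v)$ be the number of sign changes in $Q^{(a)}(v),\ldots,Q^{(b)}(v)$. Let $S(v)$
be the number of indices in $[a,b)$ that are $\delta h$-free at $v$. Then
$$
S(0)\ge V(h)-\frac n{20},\qquad S(h)\ge n-V(0)-\frac n{20},\qquad
S(0)+S(h)\ge\frac{9n}{10}.
$$
\end{lemma}
\begin{proof}
If $Q^{(j)}$ has no complex root of modulus at most $\rho$, then
$|p_c/p_j|\le(d/\rho)^{c-j}$ for $c>j$. So if $j$ is not $\delta h$-free,
$Q^{(j)}$ has a root of modulus at most $d\delta h$. The interval
$(d\delta h,h/2)$ has logarithmic measure at least $\ell^3/2$. By lemma
{\bf\ref{mono}} it contains a point $\eta$ at which $Q^{(j)}Q^{(j+1)}>0$ for all but
$n/20$ of these indices $j\in[a,b)$. Hence $V(\eta)\le S(0)+n/20$.

The same argument for $Q(h-v)$ gives $\eta'\in(0,h/2)$ with
$V(h-\eta')\ge n-S(h)-n/20$. By the Budan--Fourier theorem,
$V(0)\ge V(\eta)\ge V(h-\eta')\ge V(h)$. The three inequalities follow.
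\qed
\end{proof}

When there are many free indices, the scale $h$ can be read from a few derivatives.

\begin{definition}
Let $a\ge1$ be a power of $2$. A gauge of class $a$ is a quadruple $(j,j',k,k')$ of
indices in $[a,4a)$ with $0<j'-j\le36$ and $k'-k\ge a/6$. Its values are
$$
u=|p_j/p_{j'}|^{1/(j'-j)},\qquad U=|p_k/p_{k'}|^{1/(k'-k)} .
$$
\end{definition}

\begin{lemma}\label{gauge}
Let $a<b<4a$, $p_b\ne0$ and $0<r\le R$. Suppose that $b$ and at least $a/3$ indices
of $[a,b)$ are $r$-free, and that $|p_c|R^c\le|p_b|R^b$ for $a\le c<b$. Then a
proportion at least $1/C$ of the gauges of class $a$ consist of $r$-free indices not
exceeding $b$, and satisfy $r\le u,U\le r(R/r)^{36}$.
\end{lemma}
\begin{proof}
Let $j_0<\cdots<j_m=b$ be the $r$-free indices of $[a,b]$, so that $m\ge a/3$. Along
this sequence $\log(|p_j|r^j)$ is finite and nonincreasing, and its total decrease
is at most $3a\log(R/r)$. For $(k,k')$ we may take any pair $(j_i,j_{i'})$ with
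$i'-i\ge m/2$, and there are at least $m^2/8$ of them. At most a quarter of the $m$
consecutive pairs have a gap larger than $36$, and at most a quarter have a decrease
larger than $36\log(R/r)$. Any other consecutive pair may serve as $(j,j')$.
Finally, there are at most $Ca^3$ gauges of class $a$.
\qed
\end{proof}

Now let $\cC=(x,y)$, where $x$ and $y$ are real rational functions of degree at most
$d$ and $x$ is not constant. A {\em crossing} is a pair of real parameters $s\ne t$
with $\cC(s)=\cC(t)$ and with $\cC'(s),\cC'(t)$ independent. There are at most
$Cd^2$ crossings. Two intervals {\em carry} the crossing if one contains $s$ and the
other contains $t$.

Consider a lift $(x,y,z)$ of $\cC$. A real polynomial $P$ in three variables
{\em separates} the crossing in this lift if it has a zero on the closed vertical
segment joining the points of parameters $s$ and $t$. The {\em slope lift} is
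$(x,y,w)$, where $w=y'/x'$. In this lift, a crossing with a vertical tangent counts
as separated. We will prove in section {\bf\ref{lenses}}:

\begin{theorem}\label{key}
Let $P$ have degree at most $D$, where $1\le D<d$, and suppose that
$P(x(t),y(t),v)$ is not identically zero. Then $\RR$ can be partitioned into at most
$Dd\,\ell^C$ intervals, any two of which, distinct or not, carry at most $\ell^C$
crossings separated by $P$ in the slope lift.
\end{theorem}

Cutting at the zeros of all vertical derivatives of $P$, and using Thom's lemma,
would give about $D^2d$ intervals. This leads back to B\'ezout's bound. All our
results depend on saving one factor $D$.

\section{Crossing points of plane curves}\label{plane}
\begin{theorem}\label{cut}
For every curve $\cC$ as above, $\RR$ can be partitioned into at most
$d^{3/2}\ell^C$ intervals, any two of which carry at most $\ell^C$ crossings.
\end{theorem}
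\begin{proof}
Vanishing on the slope lift imposes at most $CDd$ linear conditions on the
$\binom{D+3}3$ coefficients of a polynomial of degree $D$. So some $P\ne0$ of degree
$D\le C\sqrt d$ vanishes on the slope lift. It separates all crossings, and we apply
theorem {\bf\ref{key}}.

This fails only if $P(x(t),y(t),v)\equiv0$. In that case $\cC$ lies on an
irreducible plane curve $P_0=0$ of degree at most $D$. The gradient of $P_0$
vanishes at every crossing, but not on all of $\cC$. Hence there are at most $CDd$
crossing parameters, and we make each of them an interval.
\qed
\end{proof}

\begin{corollary}\label{chain}
If $\cC$ has crossings $\{s_i,t_i\}$, $1\le i\le N$, where both sequences $(s_i)$
and $(t_i)$ are strictly monotone, then $N\le d^{3/2}\ell^C$. In particular this
holds for the curves satisfying (\ref{st}), whatever their other crossings may be.
\end{corollary}
\begin{proof}
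If the partition has $m$ intervals, these crossings are carried by fewer than $2m$
pairs of intervals.
\qed
\end{proof}

\begin{remark}
Let $x,y$ be polynomials, and let $t_1(\xi),t_2(\xi)$ be two real roots of
$x(t)=\xi$ over an interval of regular values. The function $y(t_1)-y(t_2)$ is an
Abelian integral of dimension zero. Gavrilov and Movasati \cite{GM} give a bound of
order $d^2$ for the number of its zeros. Corollary {\bf\ref{chain}}, applied to
$(x,y\pm\kappa t)$ for a small generic $\kappa$, shows that it has at most
$d^{3/2}\ell^C$ distinct isolated real zeros.
\end{remark}

\section{The arc index of a polynomial knot}\label{knots}
We first bound the arc index of a diagram that is arranged in layers.

\begin{lemma}\label{layer}
Consider a diagram of $K$ with $n$ tangents parallel to the $y$-axis. Let $\lambda$
be a piecewise constant integer function on $K$, of total variation $J$, which is
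continuous at the crossings. Suppose that at each crossing $\lambda$ is at least as
large on the upper strand as on the lower one, with equality at $X$ crossings only.
Then $\alpha(K)\le C(n+J+X)$.
\end{lemma}
\begin{proof}
We may suppose that the diagram lies in $|y|<1$, and that $\lambda$ has $J$ unit
jumps. We may also suppose that their abscissas are distinct, and differ from those
of the crossings and of the $n$ tangents. Put the arcs on which $\lambda=k$ in the
plane $z=k$, except for small bridges at their mutual crossings. Join these arcs at
the jumps by unit segments parallel to the $z$-axis. This curve has the given
diagram, so it represents $K$.

In the $(y,z)$-plane, join the segments $[-1,1]\times\{k\}$ alternately at their
right and left ends. An isotopy of this plane straightens the resulting zigzag onto
the $y$-axis. Apply it in every plane $x={\rm const}$. The layers now lie side by
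side. Each unit segment becomes an arc that meets the $y$-axis only at its ends, and
we move it to a half circle above or below this axis. The new diagram consists of
the layers and of $J$ segments parallel to the $y$-axis. Each of these segments
passes over all the strands it meets, or under all of them. Let $\omega$ be the
writhe of this diagram.

In the front of a Legendrian knot, the upper strand is the one of smaller slope.
Tilt the $J$ segments slightly so that this rule holds along them. Make it hold at
the $X$ other crossings by local rotations. Then replace the vertical tangents by
cusps. We get a front of $K$ with writhe $\omega$ and at most $C(n+J+X)$ cusps. So
the maximal Thurston--Bennequin number satisfies
$\overline{tb}(K)\ge\omega-C(n+J+X)$. The opposite tilts give
$\overline{tb}(\overline K)\ge-\omega-C(n+J+X)$ for the mirror image. We conclude by
the theorem of Dynnikov and Prasolov \cite{DP}, which states that
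$\alpha(K)=-\overline{tb}(K)-\overline{tb}(\overline K)$.
\qed
\end{proof}

Now let $(x,y,z)$ be a polynomial knot of degree $d$. After a generic rotation,
$\cC=(x,y)$ is a regular projection, and $x'\ne0$ at the crossing parameters.

We use the partitioning theorem of Guth and Katz \cite{GK}: given $m$ points of
$\RR^3$ and $D\ge1$, there is a polynomial $P\ne0$ of degree at most $D$ such that
each component of $\{P\ne0\}$ contains at most $Cm/D^3$ of the points.

\begin{lemma}\label{part}
Let $\cX$ be a set of crossings. Suppose that $\RR$ is partitioned into $m$
intervals, any two of which carry at most $k$ elements of $\cX$. Choose either the
lift $(x,y,z)$ or the slope lift, and let $D\ge1$. Then some polynomial $P\ne0$ of
degree at most $CD\ell$ separates, in this lift, all elements of $\cX$ except at
most $C\ell k(m+Dd)^2/D^3$.
\end{lemma}
\begin{proof}
A polynomial of degree at most $D$ either vanishes on the lift or has at most
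$E=CDd$ zeros on it. Refine the partition at the poles of the lift, which we then
ignore, and at $O(E)$ further points. We can arrange that each interval not reduced
to a point contains at most $|\cX|/(2E)$ parameters of elements of $\cX$. There are
now $m'\le C(m+Dd)$ intervals. Take one point on the lift of each, and let $P_1$ be
a partitioning polynomial of degree at most $D$ for these points.

If $P_1$ vanishes on the lift, we are done. Otherwise let $\cX'$ be the set of
elements of $\cX$ having a parameter in an interval, not reduced to a point, that
contains a zero of $P_1$. Then $|\cX'|\le|\cX|/2$. An element of $\cX\setminus\cX'$
that $P_1$ does not separate is carried by two intervals whose lifts lie in the same
component of $\{P_1\ne0\}$. There are at most $Ckm'^2/D^3$ such elements. Repeat the
construction with $\cX'$ and the original partition. After $C\ell$ steps nothing
remains, and we take the product of the polynomials obtained.
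\qed
\end{proof}

\begin{proof}[of theorem {\bf\ref{knot}}]
Join the two ends of $\cC$ outside a large disc. This gives a diagram of $K$ with
$n\le Cd$. If $\cC$ lies on a plane curve of degree at most $d^{3/4}$, it has at most
$d^{3/2}$ crossings, and we apply lemma {\bf\ref{layer}} with $\lambda=0$. So we
assume that it does not. Then every $P\ne0$ of degree at most $d^{3/4}$ satisfies
the hypothesis of theorem {\bf\ref{key}}.

\pn\tiret
Let $D_i=2^i\lceil d^{1/3}\rceil$. As in theorem {\bf\ref{cut}}, there are $k\ge1$
with $D_k\le C\sqrt d$, and $P_k\ne0$ of degree at most $D_k$, which separates all
crossings in the slope lift. We construct $P_{k-1},\ldots,P_0$, with
$\deg P_i\le CD_i\ell$. Given $P_i$, apply theorem {\bf\ref{key}} to it. Then apply
lemma {\bf\ref{part}}, with $D=D_{i-1}$, to the crossings that $P_i$ separates. We
obtain $P_{i-1}$, which separates all of them but $\ell^Cd^2/D_i$. For $P_0$ we use
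the lift $(x,y,z)$, and for the others we use the slope lift.

Summing the losses, we see that $P_0$ separates all but $d^{5/3}\ell^C$ crossings of
the knot $(x,y,z)$. Its degree is at most $D$, where $D\le Cd^{1/3}\ell$.

\pn\tiret
There are at most $Dd$ crossings at which $P_0$ vanishes on the whole vertical line.
For small $\kappa>0$, the polynomial $P_0^2-\kappa$ takes both signs on the vertical
segment of every other separated crossing. So does a nearby generic polynomial $P$
of degree $2D$. Let $-\lambda$ be the number of sign changes in
$P,\partial_zP,\ldots,\partial_z^{2D}P$. By genericity, none of these polynomials
vanishes at a crossing parameter.

By the Budan--Fourier theorem, $\lambda$ is nondecreasing on vertical lines, and it
increases strictly across each zero of $P$. Hence lemma {\bf\ref{layer}} applies,
with $X\le d^{5/3}\ell^C$. Each $\partial_z^jP$ has at most $2Dd$ zeros on the knot,
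and each zero changes $\lambda$ by at most $2$. A further variation of at most $2D$
is needed on the closing arc. Therefore $J\le CD^2d\le d^{5/3}\ell^C$.
\qed
\end{proof}

\section{Discs and annuli}\label{cells}
We now fix $\cC$ and $P$ as in theorem {\bf\ref{key}}. Let $\hat P$ be a primitive of
$P$ in the third variable, of degree at most $D+1$. Put
$$
Q_t(v)=\chi(t)\,\hat P\bigl(x(t),y(t),w(t)+v\bigr),\qquad p_j(t)=Q_t^{(j)}(0),
$$
where $\chi$ is the $(D+1)$-th power of a common denominator of $x,y,w$. The $p_j$
are polynomials of degree at most $E=CDd$. If $\cC(t_1)=\cC(t_2)$ and
$\chi(t_1)\chi(t_2)\ne0$, then
\begin{equation}\label{trans}
Q_{t_2}(v)\ \hbox{ is a nonzero multiple of }\ Q_{t_1}(v+h),\qquad h=w(t_2)-w(t_1).
\end{equation}
The notions of section {\bf\ref{deriv}} are insensitive to constant factors.

\pn{\bf The list of gauges.}
Consider a crossing without vertical tangent, one of its parameters $t$, and indices
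$a,b$ such that lemma {\bf\ref{gauge}} applies to $Q_t$ with $r=\delta|h|$. Take $R$
as small as possible. There are at most $d^5$ such situations. Choose $C\ell$ gauges
at random in each class $a\le d$. With positive probability, in every situation one
of the chosen gauges satisfies the conclusion of lemma {\bf\ref{gauge}}. We fix such
a list, and we delete the gauges that involve a polynomial $p_j\equiv0$. There are
at most $C\ell^2$ {\em listed} gauges. Their values $u,U$ are now functions of $t$.

\pn{\bf The measure.}
For a listed gauge $(j,j',k,k')$ of class $a$, for $i\in\{a,j,j',k,k'\}$ and for
$s\in\RR$, put
$$
G_{i,s}=\max_{i\le c<8a}\log\bigl(|p_c|\,(e^sU)^c\bigr)+\frac{8a}{k'-k}\log|p_{k'}| .
$$
Up to additive constants, this is a maximum of nonnegative combinations of
$\log|p_c|$, $\log|p_k|$ and $\log|p_{k'}|$, whose coefficients add up to at most
$49$. So $G_{i,s}$ is subharmonic on $\CC$, and its Riesz measure
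$\nu_{i,s}=\frac1{2\pi}\Delta G_{i,s}$ has mass at most $49E$. This bound does not
grow with $a$, and this is how the factor $D$ is saved. Let $\mu$ be the sum of the
following measures:
\begin{itemize}
\item $\sum_i\int_{|s|\le\ell^9}\nu_{i,s}\,ds$, for each listed gauge;
\item a mass $1/j$ at each zero of each $p_j\not\equiv0$, $j\ge1$;
\item a unit mass at each zero and pole of $\chi$, of $x'$, of $x''$ (unless
$x''\equiv0$), of the $p_j$ that occur in listed gauges, and of one polynomial
$p_j\not\equiv0$ with $j\ge1$.
\end{itemize}
The last polynomial exists by the hypothesis on $P$. The total mass of $\mu$ is at
most $E\ell^{12}$.

\begin{lemma}\label{cover}
There is a partition of $\RR$ into at most $E\ell^C$ intervals with the following
property. Each interval $I$ not reduced to a point lies in an open set
$\Omega\subset\CC$ with $\mu(\Omega)\le\eps^2$, and has a coordinate $\tau$ of one of
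two kinds, where $t_0$ is real.
\begin{enumerate}
\item (Disc.) $t=t_0+\rho\tau$, $\Omega=\{|\tau|<1\}$, and $|\tau|\le1/10$ on $I$.
\item (Annulus.) $t=t_0\pm e^\tau$, $\Omega=\{\tau_-<\log|t-t_0|<\tau_+\}$, and
$(\tau_-,\tau_+)$ contains the $M$-neighbourhood of $I$, for some $M\ge\ell^{12}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Discs and annuli form a family of finite Vapnik--Chervonenkis dimension. By the net
theorem of \cite{HW}, some set of at most $E\ell^{14}$ points meets every disc and
every annulus of measure larger than $\eps^2$. Replace each of these points $\zeta$
by the three real numbers ${\rm Re}\,\zeta$, ${\rm Re}\,\zeta\pm{\rm Im}\,\zeta$.
For any real $t_0$, the distance from $t_0$ to one of these numbers lies between
$|\zeta-t_0|$ and $\sqrt2|\zeta-t_0|$. We obtain a set $\Sigma\subset\RR$, say of
$n$ points.

Let $t_0\in\Sigma$, and let $g\le\infty$ be the length of the gap of $\Sigma$ on its
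right. We cover $(t_0,t_0+g/2]$; the left side is treated in the same way. Call an
integer $k$ {\em busy} if $2^k\le g$ and the distance from $t_0$ to some point of
$\Sigma$ lies in $[2^k,2^{k+1})$. Cut at the points $t_0+2^k$. A piece whose index is
within $2\ell^{12}$ of a busy integer is a union of boundedly many intervals of the
first kind. Each maximal run of other pieces is an interval of the second kind.

It remains to count the busy pairs $(t_0,k)$. For each $t_0$, at most one of them is
due to a point on the right of $t_0$. For the others, $[t_0-2^{k+1},t_0]$ contains a
gap of length at least $2^k/n$, and we charge the pair to this gap. A gap is charged
for $O(\log n)$ values of $k$. For each $k$ it is charged by at most three points
$t_0$, because these points are at least $2^k$ apart. So there are $O(n\log n)$ busy
pairs.
\qed
\end{proof}

Lengths $|I|$ are measured in the coordinate $\tau$. Consider an interval of the
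second kind, and a rational function $f$ of degree at most $E$ without zeros or poles
in $\Omega$. Factoring $f$, we see that $\log|f|$ is within $e^{-M/3}$ of an affine
function of $\log|t-t_0|$ with integer slope, as long as $\log|t-t_0|$ is within
$M/2$ of $I$. Thus, for a listed gauge, $\log u$ and $\log U$ have slopes
$\beta_0\in\frac1q\ZZ$ and $\beta$, where $q=j'-j\le36$. Either $\beta=\beta_0$ or
$|\beta-\beta_0|\ge1/(36d)$.

We refine these intervals twice. First we cut each of them dyadically near its ends,
into $O(\ell)$ pieces, so that for each piece we may take $M\ge\min(|I|,36d)$. Then,
for each listed gauge with $\beta\ne\beta_0$, we cut where the affine approximation
of $\log(U/u)$ is an integer of modulus at most $2\ell^9$. There are still at most
$E\ell^C$ intervals. If $u\approx_9U$ at some point of $I$, we now have
\begin{equation}\label{drift}
\beta=\beta_0\qquad\hbox{or}\qquad|I|\le\min\bigl(M,\ 1/|\beta-\beta_0|\bigr).
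\end{equation}
This is the partition of theorem {\bf\ref{key}}. From now on, its intervals not
reduced to a point are called {\em arcs}. The function $x$ is strictly monotone on
each arc.

\begin{definition}
A function on an arc is tame if it is within $O(e^{-\ell^{11}})$ of a polynomial in
$\tau$ of degree at most $\ell^{12}$, whose derivative is $O(e^{\ell^2})$ on the arc.
\end{definition}

The functions $\log u$, $\log U$ and $\log|dx/d\tau|$ are tame. On an annulus we have
just seen this, and on a disc we truncate their Taylor series.

\begin{lemma}\label{osc}
Let $I_1,I_2$ be arcs. Let $f_1,f_2,g_1,g_2$ be tame functions, each defined on one
of them, and regard them as functions of $x\in x(I_1)\cap x(I_2)$. Put
$F=g_2e^{f_2-f_1}-g_1$, and let $\theta\in\RR$. Consider segments with disjoint
interiors such that $F\le\theta$ at one end and $F\ge\theta+e^{-\ell^{10}}$ at the
other. Suppose either that $f_1=f_2=0$, or that $|g_2|\le C$ and
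$f_2-f_1\le\ell^{10}$ at all the ends. Then there are at most $\ell^C$ segments.
\end{lemma}
\begin{proof}
We may shrink the arcs to compact ones. On a disc, $|dx/d\tau|$ is monotone. On an
annulus it equals $ce^{k\tau}(1+o(1))$ with $k\in\ZZ$, and $k\ne0$ because the
integral of $dx$ over a circle vanishes. So each arc has an end $\tau_*$ away from
which $|dx/d\tau|$ increases, up to a factor $2$, and
$|x(\tau)-x(\tau_*)|\le C|dx/d\tau|$.

Choose a polynomial $\pi$ of degree at most $\ell^{12}$ with
$0\le\pi-\log|dx/d\tau|\le Ce^{-\ell^{11}}$. Put
$\tilde x(\tau)=x(\tau_*)\pm\int_{\tau_*}^\tau e^\pi$, with the sign of $dx/d\tau$.
For each $\tau$ there is $\tilde\tau$ between $\tau_*$ and $\tau$ with
$\tilde x(\tilde\tau)=x(\tau)$. The two properties above give
$|\tilde\tau-\tau|\le Ce^{-\ell^{11}}$.

In $F$, replace each tame function by its polynomial, evaluated at $\tilde\tau$. The
resulting function $\tilde F$ is within $o(e^{-\ell^{10}})$ of $F$ at the ends of the
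segments. So $\tilde F$ has a regular value $\theta'$ that it takes on every segment.
This gives as many nondegenerate solutions of the system
$$
\tilde x_1(\tau_1)=\tilde x_2(\tau_2),\qquad\tilde F(\tau_1,\tau_2)=\theta' .
$$
The system is polynomial in $\tau_1,\tau_2$ and in the Pfaffian chain
$e^{\pi_1},\tilde x_1,e^{\pi_2},\tilde x_2,e^{\tilde f_2-\tilde f_1}$, and all degrees
are $O(\ell^{12})$. By Khovanskii's theorem \cite{Kh}, when the number of variables
and the length of the chain are fixed, the number of nondegenerate solutions is
bounded by a polynomial in the degrees.
\qed
\end{proof}

Given an arc and a listed gauge, call $s\in[-\ell^9,\ell^9]$ {\em good} if
$\nu_{i,s}(\Omega)\le\eps$ for every $i\in\{a,j,j',k,k'\}$. The other values of $s$
form a set of measure at most $\eps$. The next proposition says that an index which
is dominant at one point stays nearly dominant on the whole arc.

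\begin{proposition}\label{pers}
Consider an arc $I$, a listed gauge of class $a$, one of the indices $i$ above, and a
good $s$. Put $r=e^sU$, and let $b\in[i,8a)$. Suppose that at some point $t_*\in I$ we
have $u\approx_9U$, and $|p_c|r^c\le(1+\eps)|p_b|r^b$ for $i\le c<8a$. Then $p_b$ has
no zero on $I$, and on all of $I$
\begin{equation}\label{dom}
|p_c|\,r^c\le C^{|c-b|}\,|p_b|\,r^b\qquad(i\le c<8a).
\end{equation}
Moreover $\log|p_b|$ is tame, and so is $p_{b-1}/(rp_b)$ if $b>i$.
\end{proposition}
\begin{proof}
The function $G=\max_{i\le c<8a}\log(|p_c|r^c)$ has Riesz mass at most $\eps$ in
$\Omega$.

\pn\tiret
Suppose that $\Omega$ is a disc. Let $H$ be the least harmonic majorant of $G$. Since
$H-G$ is a Green potential of mass at most $\eps$, we have $H-G\le C\eps$ at some
point of the disc $|\tau|\le1/2$. Write $|p_c|r^ce^{-H}=|\phi_c|$, with $\phi_c$
holomorphic and bounded by $1$ in $\Omega$. By the Schwarz--Pick lemma, one of the
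$|\phi_c|$ is at least $1-C\eps$ throughout $|\tau|\le1/2$. Hence
$|\phi_b(t_*)|\ge1-C\eps$. By the same lemma, $|\phi_b|\ge1/2$ for $|\tau|\le1/2$.
This gives (\ref{dom}), and tameness follows by truncating Taylor series.

\pn\tiret
Suppose that $\Omega$ is an annulus. Expand each $p_c$ in powers of $t-t_0$, and
replace $\log r$ by its affine approximation. The resulting relative error in $r^c$
is at most $e^{-M/4}$. The logarithm of the modulus of each term of $p_cr^c$ becomes
an affine function of $\tau$, with slope in $\ZZ+c\beta$. Let $T$ be the maximum of
all these affine functions.

Let $\bar G(\tau)$ be the mean of $G$ on the circle $|t-t_0|=e^\tau$. It is convex,
and its slopes are within $\eps$ of some number $\gamma$. For $\tau$ within $M/2$ of
$I$, the Riesz representation of $G_{i,s}$ in $\CC$ shows that $G\le\bar G+1$ on the
circle. Together with Cauchy's inequalities, this gives $|T-\bar G|\le C\ell$ there.
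Hence, within $M/4$ of $I$, the slopes of the convex function $T$ are within $2\eps$
of $\gamma$. So any of our affine functions $L$, of slope $\gamma+\sigma$, satisfies
\begin{equation}\label{gap}
L\le T-(|\sigma|-2\eps)M/4\qquad\hbox{on }I.
\end{equation}
For each $c$, at most one term has $|\sigma|<1/2$. If there is one, call it $L_c$,
and let $\gamma+\sigma_c$ be its slope. By (\ref{gap}), the other terms of $p_cr^c$
add up to at most $e^{T-M/10}$ on $I$.

The hypothesis now gives $L_b\ge T-1$ at $t_*$, and then $|\sigma_b|\le3\eps$ by
(\ref{gap}). If $\beta=\beta_0$, all slopes lie in $\frac1q\ZZ$, so $T-L_b$ is
constant on $I$. Otherwise $|I|\le M$ by (\ref{drift}). In both cases
$T-L_b\le1+5\eps M$ on $I$. Therefore $|p_b|r^b=e^{L_b}(1+O(e^{-M/20}))$ on $I$, and
$\log|p_b|$ is tame.

Finally, $\sigma_c-\sigma_b\in\frac1q\ZZ+(c-b)(\beta-\beta_0)$, which leaves two
cases. Either $|\sigma_c-\sigma_b|\ge1/72$, and then $L_c\le L_b-M/500$ on $I$ by
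(\ref{gap}). Or $|\sigma_c-\sigma_b|\le|c-b|\,|\beta-\beta_0|$. Then $L_c-L_b$, which
is at most $1$ at $t_*$, varies by at most $|c-b|$ on $I$ by (\ref{drift}). This
proves (\ref{dom}). For $c=b-1$ it shows that, up to $O(e^{-M/500})$, the function
$p_{b-1}/(rp_b)$ is either $0$ or $\pm e^L$, where $L\le2$ is affine and varies by at
most $1$ on $I$. Such a function is tame.
\qed
\end{proof}

\section{Counting lenses}\label{lenses}
We prove theorem {\bf\ref{key}}. Since $x$ is injective on each interval, it is
enough to consider two distinct arcs $I_1,I_2$. Their images are graphs of functions
$y_1(x),y_2(x)$, and we may suppose that $y_2-y_1$ has finitely many zeros. We call
these zeros {\em meeting points}. A {\em lens} is a pair of consecutive meeting
points. At a meeting point, the number $h$ of (\ref{trans}) is the derivative of
$y_2-y_1$. So its values at the two ends of a lens satisfy $hh'\le0$. A statement
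made ``on $I_1$'' or ``on $I_2$'' refers to $Q_{t_1}$ or to $Q_{t_2}$.

We will sort the lenses into few types. For each type we will find one function to
which lemma {\bf\ref{osc}} applies, and whose sign is that of $h$ at the ends of all
lenses of this type.

\subsection*{The class of a meeting point}
Let $m$ be a meeting point with $h\ne0$. For $r>0$, let $a(r)$ be the largest power
of two $a\ge1$ such that $[a,2a)$ contains no $r$-free index on $I_1$. Put $a(r)=0$
if there is none. This function is nondecreasing and takes at most $2\ell$ values. So
we can fix $R$ such that
$$
e^\ell|h|\le R\le e^{3\ell^2}|h|,\qquad a(R)=a(e^\ell R).
$$
We call $a=a(R)$ the {\em class} of $m$. If $h=0$, we put $a=R=0$.

Suppose that $m$ is a crossing separated by $P$. Then $Q_{t_1}'$ is a nonzero
polynomial with a root of modulus at most $|h|$. By lemma {\bf\ref{shift}} the index
$1$ is not $R$-free, so $a\ge1$. Hence it is enough to show that at most $\ell^C$
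lenses have an end of nonzero class.

Let $a\ge1$. For $R\le r\le e^\ell R$, let $b(r)$ be the first index not smaller than
$a$ that is $r$-free on $I_1$. Then $2a\le b(r)<4a$. On $I_1$ this index maximizes
$|p_c|r^c$ over $c\ge a$, and the maximum is not zero. By (\ref{taylor}) we have, at
$m$ and on both arcs,
\begin{equation}\label{max}
|p_c|\,r^c\le(1+\eps)\,|p_{b(r)}|\,r^{b(r)}\qquad(c\ge a).
\end{equation}
Apply the last inequality of lemma {\bf\ref{two}} with $b=b(R)$. On one of the two
arcs, at least $a/3$ indices of $[a,b)$ are $\delta|h|$-free. Call this arc $A$, and
the other one $B$. Lemma {\bf\ref{gauge}} applies on $A$, with the radii $\delta|h|$
and $2R$. So we can attach to $m$ a listed gauge of class $a$, whose four indices are
$\delta|h|$-free on $A$ at $m$, and whose values on $A$ satisfy
\begin{equation}\label{gA}
u(m)\approx_4R,\qquad U(m)\approx_4R .
\end{equation}

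\subsection*{The two ends of a lens}
Consider the functions $\log u$ and $\log U$ of all listed gauges, on both arcs. We
discard a lens if some difference of two of these functions is at most $n$ at one end
and at least $n+1$ at the other, for an integer $n$ with $|n|\le\ell^8$. By lemma
{\bf\ref{osc}}, at most $\ell^C$ lenses are discarded. For the remaining ones, a
difference of modulus at most $\ell^7$ at one end changes by at most $2$ at the other.

Let $m,m'$ be the ends of a remaining lens, with data $h,R,a$ and $h',R',a'$, where
$a\ge a'$ and $a\ge1$. Let $A,B,u,U$ be attached to $m$, and put
$$
\rho=R\,U(m')/U(m).
$$
If $a=a'$, we can name the ends so that $R'\le e^2\rho$. Indeed, let $U'$ be attached
to $m'$, and put $\kappa=\log(R/U(m))-\log(R'/U'(m'))$, so that $|\kappa|\le2\ell^4$.
If both ways of naming failed, $\log(U'/U)$ would be larger than $\kappa+2$ at $m'$
and smaller than $\kappa-2$ at $m$. The lens would then have been discarded. We call
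$m$ the {\em first end}.

Choose $r\in[R,eR]$ such that $\log(r/U(m))$ is good on $A$, and put $b=b(r)$. By
(\ref{max}) and proposition {\bf\ref{pers}}, on $A$ at $m'$ we have $p_b\ne0$ and
\begin{equation}\label{other}
|p_c|\,\rho^c\le C^{|c-b|}\,|p_b|\,\rho^b\qquad(a\le c<8a).
\end{equation}
In particular, no index of $[a,2a)$ is $2C\rho$-free there. If $a'<a$, one of these
indices is $R'/2$-free on $A$ at $m'$. So $R'\le C\rho$ in all cases, and
\begin{equation}\label{small}
|h'|\le Ce^{-\ell}\rho .
\end{equation}
Since $a'\le a$, the definition of the class and lemma {\bf\ref{shift}} also give:
\begin{equation}\label{tail}
\begin{array}{l}
\hbox{on $A$, some index of $[4a,8a)$ is $10|h|$-free at $m$,}\\
\hbox{and some index of $[4a,8a)$ is $10|h'|$-free at $m'$.}
\end{array}
\end{equation}

\begin{lemma}\label{second}
There is a listed gauge of class $a$ whose values $u_B,U_B$ on $B$ satisfy
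$u_B\approx_8U$ and $U_B\approx_8U$ at both ends of the lens.
\end{lemma}
\begin{proof}
As the lens was not discarded, it is enough to obtain $u_B,U_B\approx_7U$ at one end.

\pn\tiret
Suppose that $|h'|<e^{-\ell^6}\rho$. Choose $s\in[-\ell^5-1,-\ell^5]$, good on $A$ for
the gauge attached to $m$. By (\ref{gA}), $e^sU(m)\le\delta|h|$. So each of the four
indices $i$ of this gauge is $e^sU$-free on $A$ at $m$, and proposition
{\bf\ref{pers}} applies with $b=i$. At $m'$ we get $|p_c|r'^c\le|p_i|r'^i$ for
$i\le c<8a$, where $r'=e^sU(m')/C\ge100|h'|$. By (\ref{tail}) and lemma
{\bf\ref{shift}}, these four derivatives change by a relative amount of at most $1/8$
along the vertical segment at $m'$. So, at $m'$, the values of the same gauge on $B$
are within a factor $2$ of its values on $A$. On $A$ we have $u\approx_5U$ at $m'$,
by (\ref{gA}) and because the lens was not discarded.

\pn\tiret
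Suppose that $|h'|\ge e^{-\ell^6}\rho$, so that $hh'<0$. By (\ref{other}),
(\ref{small}) and (\ref{tail}), the index $b$ is $10|h'|$-free on $A$ at $m'$. So
lemma {\bf\ref{two}} applies at both ends, with the same $a$ and $b$. Let $V,V'$ be
the numbers of sign changes of $p_a,\ldots,p_b$ on $A$, at $m$ and at $m'$. Apart
from those that vanish identically, at most $4a\eps^2$ of these polynomials have a
zero on $A$. Hence $|V-V'|\le8a\eps^2$.

Let $S,S'$ be the numbers of indices of $[a,b)$ that are, on $B$, respectively
$\delta|h|$-free at $m$ and $\delta|h'|$-free at $m'$. In the slope lift, $B$ is below
$A$ at one end and above it at the other. So the first two inequalities of lemma
{\bf\ref{two}} give
$$
S+S'\ge\tfrac9{10}(b-a)-|V-V'|\ge\tfrac23a .
$$
If $S\ge a/3$, lemma {\bf\ref{gauge}} applies on $B$ at $m$, with the radii
$\delta|h|$ and $2r$, by (\ref{max}). If $S'\ge a/3$, it applies on $B$ at $m'$, with
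the radii $\delta|h'|$ and $C\rho$. Indeed $b$ is $5|h'|$-free there, and the required
bound for $a\le c<b$ follows from (\ref{other}) and lemma {\bf\ref{shift}} with
$c_0=b$. In both cases the ratio of the radii is at most $e^{2\ell^6}$, and the list
contains a suitable gauge.
\qed
\end{proof}

\subsection*{End of the proof}
The {\em type} of the lens consists of the arc $A$, the gauge attached to the first
end $m$, the gauge given by lemma {\bf\ref{second}}, the integer part of
$\log(R/U(m))$, and the sign of $h$. There are at most $\ell^C$ types. Fix a type, and
one lens of this type. At its first end choose
$$
r_1\in[R,eR],\qquad r_2\in[e^{\ell/2}R,\ e^{\ell/2+1}R]
$$
such that the numbers $\log(r_i/U)$ are good on $A$ and the numbers $\log(r_i/U_B)$
are good on $B$. Put $b_1=b(r_1)$ and $b_2=b(r_2)$. Extend $r_1,r_2$ to $A$ as
constant multiples of $U$, and to $B$ as constant multiples of $U_B$. By (\ref{max}),
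proposition {\bf\ref{pers}} applies to $b_1$ and to $b_2$, on both arcs, with $i=a$.
On each arc write
$$
\frac{p_{b_1-1}}{p_{b_2}}=g\,\Phi,\qquad g=\frac{p_{b_1-1}}{r_1p_{b_1}},\qquad
\Phi=\frac{r_1p_{b_1}}{p_{b_2}} .
$$
Then $g$ is tame and bounded, $\log|\Phi|$ is tame, and $\Phi$ has constant sign.
Define
$$
F=g_B\,\frac{\Phi_B}{\Phi_A}-g_A .
$$

Now take either end of any lens of the given type. Let $Q$ be the polynomial $Q_t$ on
$A$ at this point, and let $\eta=w_B-w_A$. We evaluate $r_1,r_2$ on $A$. By the
definition of the type and by (\ref{small}), $|\eta|\le Ce^{-\ell}r_1$. At the first
end we also have $|\eta|\ge e^{-\ell^3}r_1$. By (\ref{dom}), (\ref{tail}) and lemma
{\bf\ref{shift}}, for $|v|\le|\eta|$ and $i=1,2$,
$$
\Bigl|\frac{Q^{(b_i)}(v)}{p_{b_i}}-1\Bigr|\le\frac18,\qquad
|Q^{(b_1-1)}(v)|\le Cr_1|p_{b_1}|,\qquad|Q^{(b_2+1)}(v)|\le\frac C{r_2}|p_{b_2}| .
$$
Hence
$$
\left(\frac{Q^{(b_1-1)}}{Q^{(b_2)}}\right)'=\frac{Q^{(b_1)}}{Q^{(b_2)}}
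\left(1-\frac{Q^{(b_1-1)}Q^{(b_2+1)}}{Q^{(b_1)}Q^{(b_2)}}\right)
=\frac{Q^{(b_1)}}{Q^{(b_2)}}\bigl(1+O(e^{-\ell/2})\bigr).
$$
We integrate from $0$ to $\eta$ and use (\ref{trans}). This gives
$$
F=\vartheta\,\eta/r_1,\qquad\tfrac12\le\vartheta\le2 .
$$
After changing the sign of $F$ if necessary, we have $F\ge e^{-\ell^4}$ at the first
end of every lens of this type, and $F\le0$ at the other end. At all these ends, the
values of $p_{b_1}/p_{b_2}$ on the two arcs are within a factor $2$ of each other, and
$U_B\approx_8U$. Hence $|\Phi_B|\approx_9|\Phi_A|$ there. By lemma {\bf\ref{osc}},
there are at most $\ell^C$ lenses of this type. Theorem {\bf\ref{key}} is proved.
\qed

\section{Conclusion}
B\'ezout's theorem does not give the order of growth of the degree of $K_{2,N}$, nor
that of any infinite family of alternating knots. We have not determined the true
order. For $K_{2,N}$, the minimal degree lies between $N^{3/5-o(1)}$ and the linear
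bound of \cite{KP}. For the plane curves satisfying (\ref{st}), it lies between
$N^{2/3-o(1)}$ and the same linear bound.

We expect the exponent $1$ in both cases. For plane curves, this would follow from a
version of theorem {\bf\ref{cut}} with $d^{1+o(1)}$ intervals. Our method stops at
$d^{3/2}$, because in general a surface containing the slope lift has degree of order
at least $\sqrt d$.

\end{document}
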